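\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\newcommand{\Fp}{{\mathbb F}_{\gp}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Ap}{{\mathfrak A}_{\gp}(\cA)}
\newcommand{\Bp}{{\mathfrak B}_{\gp}(\cA)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{res}

\title{\bf A Short Proof of the Local-global Summation Formula for Abelian Varieties%
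\footnote{{\it keywords}: Nagao's formula, Tate conjecture, Abelian fibrations, Albanese variety.
{\it MSC subject class}: 11G40, 14K15}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA\to\cS$ be a family of Abelian varieties over a number field $k$, with trivial Chow trace. Assuming Tate's Conjecture for $\cA$ and $\cS$, Wazir expressed the sum of the Mordell-Weil and N\'eron-Severi ranks of the generic fiber through averages of Frobenius traces. We give a short proof of this formula. Divisors are taken over $k$, so that the singular fibers contribute a single integer, which appears both in a point count and in the rank of a Picard group. The hypothesis on the trace is used once, through the rigidity lemma. The proof needs no intersection theory, no Galois module of fibral divisors, and no Artin $L$-series.
\end{abstract}

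\section{Introduction}

A recurring theme in arithmetic geometry is that counting the points of a variety modulo primes should reveal its global invariants. For a family of Abelian varieties over a number field $k$, a formula of Wazir \cite{w} makes this precise. The purpose of this paper is to give a simpler proof of that formula.

Varieties are assumed geometrically integral. By an {\it Abelian $(n,m)$-fold} over $k$ we mean a flat morphism $\pi:\cA\to\cS$ of smooth projective $k$-varieties of dimensions $n$ and $m$, with a section $\sigma$, whose generic fiber $A$ is an Abelian variety over $K:=k(\cS)$ with origin given by $\sigma$. The rational sections of $\pi$ form the finitely generated group $\cA(\cS/k)=A(K)$.

For a prime $\gp$ of $k$, write $\Fp$ for the residue field and $q=q_\gp$ for its order. If $Y$ is a smooth projective variety over $\Fp$, or one over $k$ with good reduction at $\gp$, let $a_\gp(Y)$ and $b_\gp(Y)$ be the traces of geometric Frobenius on the $\ell$-adic cohomology groups $H^1(\overline Y,\Q_\ell)$ and $H^2(\overline Y,\Q_\ell)$. Set
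$$
\Ap:=\frac1{q^m}\sum_x a_\gp(\cA_x),\qquad
\Bp:=\frac1{q^m}\sum_x b_\gp(\cA_x),
$$
where $x$ runs over the points of $\cS(\Fp)$ with smooth fiber $\cA_x$. The result to be proved is \cite[Theorem 1.1]{w}:

\begin{thm}\label{main}
Suppose that the Abelian $(n,m)$-fold $\pi:\cA\to\cS$ has $\cA(k)\neq\emptyset$, and that $A$ has trivial $\bar k(\cS)/\bar k$-trace. If $\cA/k$ and $\cS/k$ satisfy Tate's Conjecture, then
$$
\res_{s=1}\sum_\gp-\Ap\frac{\log q}{q^s}+\res_{s=2}\sum_\gp\Bp\frac{\log q}{q^s}
=\rank\cA(\cS/k)+\rank\NS(A/K).
$$
\end{thm}

Triviality of the trace means that no Abelian variety defined over $\bar k$ admits a nonzero homomorphism to $A$ over $\bar k(\cS)$.

\begin{remark}\label{reading}
The two residues are taken together: the left side is the residue at $s=1$ of
$$
\Phi(s):=\sum_\gp\Bigl(-\Ap+\frac{\Bp}{q}\Bigr)\frac{\log q}{q^s}.
$$
This is the quantity that the proof in \cite{w} evaluates, and it is how the formula is written in the sequel \cite[Conjecture $\mathrm M_{\rm an}$ and Th\'eor\`eme 1.2]{hpw}. We show that $\Phi$ is meromorphic for $\re(s)>\frac12$, with at most a simple pole at $s=1$. So if either residue exists on its own, then both do, and they add up to the stated value. That they always exist separately is proved neither in \cite{w} nor here.
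\end{remark}

\begin{remark}
When $A$ is an elliptic curve, $\Bp/q=1+O(q^{-1/2})$, so the second residue is $1=\rank\NS(A/K)$. What remains is the analytic form of Nagao's conjecture \cite{nag}. It was derived from Tate's Conjecture by Rosen and Silverman \cite{rs} for elliptic surfaces, and by Wazir \cite{w3} for elliptic threefolds. Surfaces fibered in curves of higher genus are treated by Wong \cite{wong} and by Hindry and Pacheco \cite{hp}. Hindry, Pacheco and Wazir \cite{hpw} extend Theorem~\ref{main} to general fibrations, without a section and with any trace. We do not reprove that extension.
\end{remark}

Tate's Conjecture is used in the following form. Here $\NS(X/k)$ is the group of Galois-invariant classes in the N\'eron-Severi group of $\overline X$.

\begin{conj}[Tate {\cite[Conjecture 2]{tate}}]
For a smooth projective variety $X/k$, the product over the primes of good reduction
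$$
L_2(X,s):=\prod_\gp\det\bigl(1-\mathrm{Frob}_\gp\,q^{-s}\mid H^2(\overline X,\Q_\ell)\bigr)^{-1}
$$
continues meromorphically to $\mathbb C$, and its pole at $s=2$ has order $\rank\NS(X/k)$.
\end{conj}

\begin{remark}
The proofs in \cite{w} and \cite{hpw} construct an intersection pairing with values in $\Pic(\cS)$, show that it is negative semidefinite on fibral divisors, and determine its kernel there. From this they obtain an exact sequence of Picard varieties, and then a Galois-equivariant decomposition of $\NS(\overline\cA)\otimes\Q$. One summand has to be matched with the points on the singular fibers, and its contribution is evaluated in \cite{w} by an Artin $L$-series.

We keep the device, due to Rosen and Silverman, of counting $\cA(\Fp)$ in two ways. The steps just listed are replaced by two observations. First, a prime divisor {\it over $k$} contributes exactly $1$ to the residue, however it splits over $\bar k$, so it suffices to count such divisors. Second, rigidity shows directly that $\cA$ and $\cS$ have the same Albanese variety.

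The individual tools are known. Theorem~\ref{count} is the classical computation behind the first pole of the zeta function of a scheme \cite{serre}. The idea that deleting a prime divisor shifts an analytic order and an algebraic rank by the same amount goes back to Tate \cite{tate}. The rigidity argument is of a standard kind \cite{lav}. Shioda-Tate formulas without intersection theory are given by Kahn \cite{kahn} and by Lichtenbaum, Ramachandran and Suzuki \cite{lrs}. In particular, the sequence (\ref{seq}) below is \cite[Proposition 2.1]{lrs} in the case of a surface over a finite field. We prove it directly.
\end{remark}

The following notation is kept throughout.

\begin{defn}
The fibration $\pi$ is as in Theorem~\ref{main}. Let $\Delta\subsetneq\cS$ be the closed set over which the fibers are singular, and put $\cD:=\pi^{-1}(\Delta)$ and $U:=\cS\setminus\Delta$. Let $c$ be the number of prime divisors of $\cA$ contained in $\cD$, and $c'$ the number of prime divisors of $\cS$ contained in $\Delta$. Prime divisors, irreducible components, $\Div$ and $\Pic$ always refer to the field of definition, not to its algebraic closure.
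\end{defn}

Finitely many primes do not affect the residues, and we discard them freely. We may thus extend $\pi$ to a flat morphism of smooth projective schemes over $O_k[1/N]$, with $\ell\mid N$, whose locus of singular fibers extends $\Delta$. All its fibers are geometrically connected, by Zariski's connectedness theorem. The smooth ones have the same Betti numbers as $A$, by smooth and proper base change. Implied constants never depend on $\gp$ or on the fiber.

\section{Rational Points on the Singular Fibers}

In this section we count the points of $\cD$ and $\Delta$ modulo $\gp$. We use the Lang-Weil estimates (\cite{lw}, \cite[Theorem 7.7.1]{poonen}): a scheme of finite type and dimension $e$ over a number field has $O(q^e)$ points modulo a prime of norm $q$, and it has $q^e+O(q^{e-1/2})$ points if it is geometrically irreducible.

For a finite extension $F/k$, let $\nu_\gp(F)$ be the number of primes of $F$ above $\gp$ with residue field $\Fp$.

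\begin{thm}\label{count}
Let $Z$ be a reduced $k$-scheme of finite type and dimension at most $e$. Let $Z_1,\dots,Z_r$ be its irreducible components of dimension $e$, and $F_i$ the algebraic closure of $k$ in $k(Z_i)$. Then
$$
q^{-e}\,\#Z(\Fp)=\sum_{i=1}^r\nu_\gp(F_i)+O(q^{-1/2}).
$$
\end{thm}

\begin{proof}
Removing a closed subset of dimension less than $e$ changes the left side by $O(q^{-1})$. So we may assume that $Z$ is smooth of pure dimension $e$, and then, by additivity, that it is irreducible. Being normal, $Z$ is a scheme over $F:=F_1$, and as such it is geometrically irreducible. Its reduction modulo $\gp$ is the disjoint union of its reductions modulo the primes $\gP$ of $F$ above $\gp$. The piece at $\gP$ has no $\Fp$-point unless $\gP$ has residue field $\Fp$, in which case it has $q^e+O(q^{e-1/2})$ of them.
\end{proof}

Applied to $\cD$ with $e=n-1$ and to $\Delta$ with $e=m-1$, the theorem provides number fields $F_1,\dots,F_c$ and $F'_1,\dots,F'_{c'}$ such that
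\begin{equation}\label{bad}
\frac{\#\cD(\Fp)}{q^{n-1}}=\sum_{i=1}^{c}\nu_\gp(F_i)+O(q^{-1/2}),\qquad
\frac{\#\Delta(\Fp)}{q^{m-1}}=\sum_{j=1}^{c'}\nu_\gp(F'_j)+O(q^{-1/2}).
\end{equation}

\section{Geometry}

Two facts about $\pi$ are needed: it induces an isomorphism of Albanese varieties, and the fibral divisors contribute $c-c'$ to the rank of $\Pic(\cA)/\pi^*\Pic(\cS)$.

We first recall some generalities. Let $X$ be a smooth projective variety with a rational point over a field $F$ finitely generated over $\Q$. Its Picard variety $\Pic^0_X$ is dual to its Albanese variety \cite{lav}, and $H^1(\overline X,\Q_\ell)\cong V_\ell(\Pic^0_X)(-1)$ as Galois modules \cite[III.4]{milne}. Moreover,
\begin{equation}\label{pic}
\rank\Pic(X)=\rank\Pic^0_X(F)+\rank\NS(X/F).
\end{equation}
Indeed, the map $\Pic(X)\to\NS(X/F)$ has kernel $\Pic^0_X(F)$. Its cokernel is torsion, because if a divisor on $\overline X$ has invariant class, then the sum of its conjugates is defined over $F$ and represents a positive multiple of that class. The ranks are finite by the Mordell-Weil and N\'eron-Severi theorems \cite[Chapter 6]{lang}.

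\subsection{An Albanese Isomorphism}

\begin{thm}\label{alb}
The Albanese varieties of $\cA$ and $\cS$ are isomorphic over $k$. Consequently $\Pic^0_\cA\cong\Pic^0_\cS$ and $a_\gp(\cA)=a_\gp(\cS)$.
\end{thm}

\begin{proof}
Choose $x_0\in\cS(k)$, and let $\alpha:\cA\to J$ be the Albanese morphism based at $\sigma(x_0)$. Every homomorphism $A\to J_K$ is zero. Otherwise Poincar\'e's reducibility theorem \cite[\S19]{mum} would give a nonzero homomorphism $J_K\to A$, contrary to the triviality of the trace.

On the generic fiber, $\alpha-\alpha\circ\sigma\circ\pi$ defines a morphism $A\to J_K$ that takes the origin to $0$. By rigidity \cite[\S4]{mum} it is a homomorphism, hence zero. Thus $\alpha=\alpha\circ\sigma\circ\pi$ on the generic fiber, and therefore on $\cA$. This says that $\sigma\circ\pi$ induces the identity of $J$. Since $\pi\circ\sigma$ is the identity of $\cS$, the maps induced by $\pi$ and $\sigma$ on Albanese varieties are mutually inverse.
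\end{proof}

\subsection{A Shioda-Tate Formula over $k$}

\begin{thm}\label{st}
$$
\rank\NS(\cA/k)-\rank\NS(\cS/k)-(c-c')=\rank A(K)+\rank\NS(A/K).
$$
\end{thm}

\begin{proof}
Restriction $\Div(\cA)\to\Div(A)$ is surjective, as one sees by taking closures. Its kernel $\Fib$ is freely generated by the fibral prime divisors, that is, those which do not dominate $\cS$. We claim that
\begin{equation}\label{seq}
0\longrightarrow\frac{\Fib}{\pi^*\Div(\cS)}\longrightarrow\frac{\Pic(\cA)}{\pi^*\Pic(\cS)}\longrightarrow\Pic(A)\longrightarrow0
\end{equation}
is exact. Exactness in the middle and on the right follows because $\cA$ and $A$ have the same function field. For the left, suppose that $E\in\Fib$ equals $\pi^*G+\dv(f)$. Then $f$ has no zeros or poles on the projective variety $A$, so $f\in K^*$, and $E=\pi^*(G+\dv_\cS(f))$.

We now take ranks. The map $\pi^*$ on Picard groups is injective, since $\sigma^*\pi^*$ is the identity. By (\ref{pic}) and Theorem~\ref{alb}, the middle term therefore has rank $\rank\NS(\cA/k)-\rank\NS(\cS/k)$. Since $\Pic^0_A$ is $K$-isogenous to $A$, the right term has rank $\rank A(K)+\rank\NS(A/K)$, again by (\ref{pic}).

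All fibers of $\pi$ have dimension $n-m$, so each fibral prime divisor maps onto a prime divisor $G$ of $\cS$. If $r_G$ of them lie over $G$, the left term is $\bigoplus_G\Z^{r_G}/\Z\,\pi^*G$. For $G\not\subset\Delta$, the fiber over the generic point of $G$ is smooth and connected, so $\pi^*G$ is prime and the summand vanishes. Hence the left term has rank $\sum_{G\subset\Delta}(r_G-1)=c-c'$.
\end{proof}

\section{The Main Theorem}

We begin with two standard consequences of Deligne's theorem \cite[Th\'eor\`eme 1.6]{del}. It states that, for a smooth projective variety $Y/\Fp$, the characteristic polynomial of Frobenius on $H^i(\overline Y,\Q_\ell)$ has integer coefficients, and its roots have absolute value $q^{i/2}$.

First, let $d=\dim Y$, and let $t_i$ be the trace on $H^i$. Poincar\'e duality pairs an eigenvalue $\lambda$ on $H^i$ with the eigenvalue $q^d/\lambda=q^{d-i}\bar\lambda$ on $H^{2d-i}$. The Lefschetz formula thus reads $\#Y(\Fp)=\sum_i(-1)^iq^{d-i}t_i$, and so
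\begin{equation}\label{lef}
\frac{\#Y(\Fp)}{q^{d-1}}=q-a_\gp(Y)+\frac{b_\gp(Y)}q+O(q^{-1/2}),
\end{equation}
with a constant bounded by the sum of the Betti numbers of $Y$.

Second, write $f\approx g$ when $f-g$ extends holomorphically to $\re(s)>\frac12$. For a smooth projective variety $X/k$, and a finite extension $F/k$ with Dedekind zeta function $\zeta_F$, we have
\begin{equation}\label{log}
\sum_\gp\frac{b_\gp(X)}q\,\frac{\log q}{q^s}\approx-\frac{L_2'}{L_2}(X,s+1),\qquad
\sum_\gp\nu_\gp(F)\frac{\log q}{q^s}\approx-\frac{\zeta_F'}{\zeta_F}(s).
\end{equation}
To see this, expand the logarithmic derivative of each Euler factor in powers $q^{-rs}$. The terms with $r=1$ give the left sides. The coefficients are $O(\log q)$ uniformly in $r$, so the terms with $r\ge2$ converge absolutely for $\re(s)>\frac12$.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply (\ref{lef}) to each smooth fiber $\cA_x$, sum over the $O(q^m)$ points $x\in U(\Fp)$, and divide by $q^m$. This gives
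$$
\frac{\#\cA(\Fp)-\#\cD(\Fp)}{q^{n-1}}
=\frac{\#\cS(\Fp)-\#\Delta(\Fp)}{q^{m-1}}-\Ap+\frac{\Bp}q+O(q^{-1/2}).
$$
Now use (\ref{lef}) for $\cA$ and $\cS$, and (\ref{bad}) for $\cD$ and $\Delta$. The terms $q-a_\gp(\cA)$ and $q-a_\gp(\cS)$ cancel by Theorem~\ref{alb}, leaving
\begin{equation}\label{key}
-\Ap+\frac{\Bp}q=\frac{b_\gp(\cA)-b_\gp(\cS)}q-\sum_{i=1}^c\nu_\gp(F_i)+\sum_{j=1}^{c'}\nu_\gp(F'_j)+O(q^{-1/2}).
\end{equation}
Multiply by $q^{-s}\log q$ and sum over $\gp$. The error terms contribute a function holomorphic for $\re(s)>\frac12$, so (\ref{log}) yields
\begin{equation}\label{lambda}
\Phi\approx-\frac{\Lambda'}{\Lambda},\qquad\text{where}\quad
\Lambda(s):=\frac{L_2(\cA,s+1)}{L_2(\cS,s+1)}\cdot\frac{\prod_{j=1}^{c'}\zeta_{F'_j}(s)}{\prod_{i=1}^c\zeta_{F_i}(s)}.
\end{equation}
Each Dedekind zeta function is meromorphic, with a simple pole at $s=1$. By Tate's Conjecture, $\Phi$ is therefore meromorphic for $\re(s)>\frac12$, with at most simple poles, and
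$$
\res_{s=1}\Phi(s)=\rank\NS(\cA/k)-\rank\NS(\cS/k)-(c-c').
$$
By Theorem~\ref{st}, this equals $\rank\cA(\cS/k)+\rank\NS(A/K)$.
\end{proof}

\begin{remark}
The argument also proves \cite[Theorem 1.2]{w}, in which the generic fiber is any smooth projective variety $X$ whose Picard variety has trivial trace, and $\Pic^0_X(K)$ takes the place of $A(K)$. In the proof of Theorem~\ref{alb}, the pointed morphism $X\to J_K$ factors through a homomorphism from the Albanese variety of $X$. That variety is isogenous to $\Pic^0_X$, so the homomorphism is again zero. Nothing else changes.
\end{remark}

As in \cite{w}, a further analytic hypothesis turns the residue into a limit.

\begin{cor}
In the situation of Theorem~\ref{main}, suppose also that $L_2(\cA,s)$ and $L_2(\cS,s)$ have neither zeros nor poles on the line $\re(s)=2$, apart from $s=2$. Then
$$
\lim_{T\to\infty}\frac1T\sum_{q_\gp\le T}\Bigl(-\Ap+\frac{\Bp}{q_\gp}\Bigr)\log q_\gp=\rank\cA(\cS/k)+\rank\NS(A/K).
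$$
\end{cor}

\begin{proof}
The real numbers $u_\gp:=-\Ap+\Bp/q$ are bounded, by (\ref{key}). Choose $C>0$ with $u_\gp+C\ge0$ for all $\gp$. Dedekind zeta functions have no zeros on $\re(s)=1$. So by (\ref{log}) and (\ref{lambda}), the series $\sum(u_\gp+C)q^{-s}\log q$ and $\sum Cq^{-s}\log q$ extend holomorphically to $\re(s)\ge1$, except for simple poles at $s=1$ with residues $\res_{s=1}\Phi+C$ and $C$. Apply the Wiener-Ikehara theorem \cite[Chapter XV]{lant} to both, and subtract.
\end{proof}

\end{document}
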